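\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Dom}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\sf d}}
\newcommand{\B}{{\sf B}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\loc}{{\rm loc}}
\newcommand{\BE}{{\sf BE}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\CD}{{\sf CD}}
\newcommand{\R}{\mathbb R}

\title{Measure-Valued Ricci Bounds and Gradient Estimates for Neumann Heat Flows by Penalization}
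\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sturm's theorem that a semiconvex subset $Y$ of an $\RCD(k,N)$-space satisfies the Bochner inequality $\BE_1(\kappa,\infty)$ with $\kappa=k\,\mm_Y+\ell\,\sigma_{\partial Y}$, and of the resulting gradient estimate for the Neumann heat flow. The metric is never changed. Instead,
\begin{itemize}
\item $\mm_Y$ is approximated by measures $e^{-n\Phi}\mm$, where $\Phi$ is close to the distance from $Y$, and
\item the contribution of $n\Phi$ to the weighted Bochner inequality turns into the boundary term as $n\to\infty$.
\end{itemize}
The proof needs no extension property for $Y$, and $\ell$ only has to be bounded and continuous.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background.}
On a Riemannian manifold with boundary, the gradient of the Neumann heat flow is controlled by the Ricci curvature and the second fundamental form \cite{Hs,Wa}. Sturm \cite[Theorem 6.14, Corollary 6.15]{St} carried this over to subsets $Y$ of $\RCD(k,N)$-spaces. If $\ell$ bounds the curvature of $\partial Y$ from below, he shows that $Y$ satisfies $\BE_1(\kappa,\infty)$ with
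\[
\kappa=k\,\mm_Y+\ell\,\sigma_{\partial Y},
\]
and that, in terms of reflected Brownian motion and its boundary local time,
\begin{equation}\label{grad}
|\nabla P^Y_{t/2}f|(x)\le \mathbb E^Y_x\Big[e^{-\frac12\int_0^tk(B^Y_s)ds-\frac12\int_0^t\ell(B^Y_s)dL^{\partial Y}_s}\,|\nabla f|(B^Y_t)\Big].
\end{equation}
His proof uses gradient flows to find a time change which makes $Y$ locally convex. It then passes three times between the Eulerian and Lagrangian forms of the curvature-dimension condition with variable $k$ and finite $N$. Finally it undoes the time change by means of a stochastic calculus for distributional potentials. The later work \cite{ERST} develops the theory of such Ricci bounds and treats singular Riemannian domains by exhaustion. We know of no other proof for subsets of $\RCD$-spaces.

\paragraph{Objective.}
We prove these results (Theorem \ref{main} and Corollary \ref{maincor}) without any of the steps just listed, and without using any result of \cite{St}.

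Let $V$ be the distance from $Y$, suitably extended. The boundary measure is defined by $\int g\,d\sigma_{\partial Y}=\int_Y\Div(g\nabla V)\,d\mm$. Near a boundary point, the curvature hypothesis provides a function $\Phi\approx V^+$ which is $\lambda$-convex outside $Y$, with $\lambda\approx\ell$. The measures $\mu_n=e^{-n\Phi}\mm$ decrease to $\mm_Y$ and locally have Ricci bound $k+n\lambda 1_{X\setminus Y}$. Up to a factor close to $1$, the measure $n1_{X\setminus Y}\,\mu_n$ equals $\sigma_n=n\Gamma(V,\Phi)\,\mu_n$, and integration by parts gives
\[
\int g\,d\sigma_n=\int \Div(g\nabla V)\,d\mu_n .
\]
This is the definition of $\sigma_{\partial Y}$ with $\mu_n$ in place of $\mm_Y$. It provides both the estimate needed for compactness and the limit of the curvature term.

Penalization is a classical way to produce reflection \cite{LS}. Da Prato and Lunardi \cite{DL} use it for second order estimates on convex Euclidean domains, and Arnaudon and Li \cite{AL} for damped parallel transport on smooth manifolds with boundary. Weighted approximations also occur in a heuristic discussion of local time in \cite{St25}. Our contribution is to make this idea work under Sturm's metric hypotheses.

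\paragraph{Outline.}
In {\bf Section 2} we prove a Bochner inequality for $e^{-\Phi}\mm$ on an open set where the Lipschitz function $\Phi$ is semiconvex. This needs an argument because the convexity is only local, so that the weighted space need not be $\RCD$. In {\bf Section 3} we let $n\to\infty$ and obtain the main results.

\paragraph{Basic concepts and notations.}
Throughout, $(X,\d,\mm)$ is an $\RCD(k,N)$-space with $\supp\mm=X$, $N<\infty$, $k$ continuous and $K:=\inf k>-\infty$. Thus the Cheeger energy $\E(f)=\int\Gamma(f)\,d\mm$, $\Gamma(f)=|\nabla f|^2$, is quadratic, and the entropy $e(r)$ along Wasserstein geodesics, represented by plans $\pi$, satisfies
\[
e''(r)\ge\int k(\gamma_r)|\dot\gamma|^2d\pi(\gamma)+\frac1Ne'(r)^2
\]
in the weak sense. We only use that $X$ is then both $\RCD^*(K,N)$, see \cite{EKS}, and $\CD(k,\infty)$. Until Theorem \ref{main} we take $k$ to be bounded.

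We write $\Delta$ for the Laplacian, $P_t$ for the heat semigroup, $P_t^*$ for its action on measures, and
\[
\Div(g\nabla f):=\Gamma(g,f)+g\,\Delta f .
\]
Geodesics are minimizing and have constant speed. A continuous function $\Phi$ is \emph{$\lambda$-convex on} an open set if $(\Phi\circ\gamma)''\ge\lambda(\gamma)|\dot\gamma|^2$ in distributions for each geodesic $\gamma$ in that set. Besides first order calculus, we use the following standard facts about the ambient space.

\begin{itemize}
\item[(F1)] $X$ is proper and geodesic. The ascending and descending slopes $|\nabla^\pm g|$ of a Lipschitz function $g$ equal $|\nabla g|$ a.e. \cite{Ch,Ra,AGSa}.

\item[(F2)] For $s>0$, $P_s$ maps $L^\infty$ to $\Lip_b$, and $W_2(P_s^*\delta_x,P_s^*\delta_y)\le e^{-Ks}\d(x,y)$. For $\mu,\nu\in\mathcal P_2(X)$ with $\Ent(\mu)<\infty$, the evolution variational inequality holds \cite{AGSb,AGMR}:
\[
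\limsup_{s\downarrow0}\frac{W_2^2(P_s^*\nu,\mu)-W_2^2(\nu,\mu)}{2s}\le\Ent(\mu)-\Ent(\nu)-\frac K2W_2^2(\nu,\mu).
\]

\item[(F3)] For $f\in\Lip_b(X)$, the Hopf--Lax evolution $f_t(x)=\min_y[f(y)+\d^2(x,y)/2t]$, $f_0=f$, is Lipschitz in $(t,x)$ and solves $\partial_tf_t=-\frac12|\nabla f_t|^2$ a.e. \cite[Section 3]{AGSa}.

\item[(F4)] For $f\in\Dom(\Delta)$, the function $G=|\nabla f|$ lies in $W^{1,2}(X)$ and $\E(G)\le\|\Delta f\|_2^2-K\E(f)$. If also $G\in L^\infty$ and $\Delta f\in W^{1,2}(X)$, then
\[
\int\big[\Gamma(G,\phi)+kG\phi\big]d\mm\le-\int_{\{G>0\}}\frac{\Gamma(f,\Delta f)}{G}\,\phi\,d\mm\qquad(0\le\phi\in W^{1,2}(X)).
\]
See \cite{Sa} for constant $k$ and \cite[Theorem 1.1]{BHS} for variable $k$. (The class of test functions $\phi$ there is dense in ours.)
\end{itemize}

Let $\T$ be the set of $f\in\Dom(\Delta)$ with $f,\Delta f\in\Lip_b(X)\cap W^{1,2}(X)$. It contains $P_s(1-\Delta)^{-1}g$ for $g\in L^2\cap L^\infty$ and $s>0$, so it is dense in $\Dom(\Delta)$ for the graph norm.

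\section{Bochner Inequality for Locally Convex Weights}

In this section we turn convexity along geodesics into an integrated Hessian bound and add it to (F4). Such Hessian bounds are known for functions which are convex on a whole $\RCD$-space \cite{Ke,BG}. To obtain a local version, we use the Hopf--Lax semigroup in place of the exponential map, as in \cite{ZZ,MS,Gi}.

\subsection{Hopf--Lax Semigroup}

The first lemma is a pointwise form of the familiar comparison of horizontal and vertical derivatives, cf.\ \cite{AGSb}.

\begin{lma}\label{first}
Let $g,\Phi\in\Lip(X)$. Almost every $x$ has the following property. If $x$ minimizes $g+\d^2(\cdot,y)/2t$ for some $y\in X$ and $t>0$, and if $c:[0,t]\to X$ is a geodesic from $x$ to $y$, then
\[
|\dot c|=|\nabla g|(x),\qquad (\Phi\circ c)'(0+)=\Gamma(g,\Phi)(x).
\]
\end{lma}

\begin{proof}
By (F1), at a.e.\ $x$ and for all rational $\eps$,
\[
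|\nabla^\pm(g+\eps\Phi)|^2=\Gamma(g)+2\eps\Gamma(g,\Phi)+\eps^2\Gamma(\Phi).
\]
Fix such an $x$ and put $v=|\dot c|=\d(x,y)/t$. Minimality says that $g(z)-g(x)\ge[\d^2(x,y)-\d^2(z,y)]/2t$ for all $z$. This gives $|\nabla^-g|(x)\le v$ and $g(c_s)-g(x)\ge v^2s-O(s^2)$. Hence $|\nabla g|(x)=v$. Any accumulation point $a$ of $[\Phi(c_s)-\Phi(x)]/s$ as $s\downarrow 0$ satisfies
\[
v^2+\eps a\le v\,|\nabla^+(g+\eps\Phi)|(x)\le v^2+\eps\Gamma(g,\Phi)(x)+\frac{\eps^2}2\Gamma(\Phi)(x).
\]
Letting $\eps\to0$ from both sides gives $a=\Gamma(g,\Phi)(x)$.
\end{proof}

Now fix $f\in\T$ and put $G=|\nabla f|$. For $t\in(0,1]$, let $F_t(x)$ be a Borel selection of minimizers in the definition of $f_t(x)$, and put $q_t=(f-f_t)/t$. Then
\[
\d(x,F_t(x))\le2t\,\Lip f,\qquad 0\le q_t\le\tfrac12(\Lip f)^2.
\]
Constants $C$ in this subsection do not depend on $t$.

\begin{lma}\label{HL}
{\bf i)} $(F_t)_\sharp\mm\le e^{t\Delta f+Ct^2}\,\mm$.

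{\bf ii)} As $t\to0$, $q_t\to\frac12G^2$ in $L^1_\loc$ and weakly in $W^{1,2}_\loc$.

{\bf iii)} Along some sequence $t\to0$ we have $(\psi-\psi\circ F_t)/t\to\Gamma(\psi,f)$ a.e., for each $\psi\in\Lip_c(X)$.
\end{lma}

Part i) is a pointwise variant of Gigli's estimate \cite{Gi}; we prove it by the flow interchange argument of \cite{MMS}. The Laplacian bound used for ii) is taken from \cite{MS,Gi}.

\begin{proof}
Note that $(P_sf-f)/s\to\Delta f$ boundedly and at every point, since $\Delta f\in\Lip_b(X)$.

{\bf i)} Let $E$ be a bounded Borel set such that $A=F_t^{-1}(E)$ has positive measure. Put $\mu=\mm|_A/\mm(A)$ and $\nu=(F_t)_\sharp\mu$. By the definitions of $f_t$ and $F_t$,
\[
\int P_sf\,d\nu+\frac{W_2^2(P_s^*\nu,\mu)}{2t}\ \ge\ \int f_t\,d\mu\ \ge\ \int f\,d\nu+\frac{W_2^2(\nu,\mu)}{2t}.
\]
Insert this in (F2) and use $W_2(\nu,\mu)\le Ct$ to get
\[
\Ent(\nu)\le\Ent(\mu)+t\int\Delta f\,d\nu+Ct^2.
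\]
Here $\Ent(\mu)=-\log\mm(A)$, and $\Ent(\nu)\ge-\log\mm(E)$ by Jensen's inequality. Thus $\mm(A)\le\mm(E)\exp(t\sup_E\Delta f+Ct^2)$. Splitting $E$ into sets on which $\Delta f$ has small oscillation proves the claim.

{\bf ii)} Let $y=F_t(x)$. Integrate $f_t(x')\le f(y')+\d^2(x',y')/2t$ against an optimal coupling of $P_s^*\delta_x$ and $P_s^*\delta_y$, and subtract the equality at $(x,y)$. By (F2),
\[
\frac{P_sf_t-f_t}s(x)\le\frac{P_sf-f}s(y)+\frac{e^{-2Ks}-1}s\cdot\frac{\d^2(x,y)}{2t}.
\]
As $s\to0$, the right side converges boundedly to $\Delta f(y)-K\d^2(x,y)/t$, which is at most $\Delta f(x)+Ct$.

Let $0\le\chi\in\Lip_c(X)$. On $\supp\chi$, the left side can only decrease if $f_t$ is replaced by $\zeta\cdot(f_t+\|f\|_\infty)\in W^{1,2}(X)$, where $\zeta\in\Lip_c(X)$, $0\le\zeta\le1$, and $\zeta=1$ near $\supp\chi$. Integrating against $\chi$ and letting $s\to0$ therefore gives $-\int\Gamma(\chi,f_t)\,d\mm\le\int\chi\,(\Delta f+Ct)\,d\mm$, that is,
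\[
\int\Gamma(\chi,q_t)\,d\mm\le C\int\chi\,d\mm .
\]
With $\chi^2q_t$ in place of $\chi$ we obtain
\[
\int\chi^2\Gamma(q_t)\,d\mm\le\int\big[4q_t^2\Gamma(\chi)+2C\chi^2q_t\big]d\mm.
\]
So $(q_t)$ is bounded in $W^{1,2}_\loc$. In particular $f_s=f-sq_s\to f$ in $W^{1,2}_\loc$, and (F3) yields $q_t=\frac1{2t}\int_0^t|\nabla f_s|^2ds\to\frac12G^2$ in $L^1_\loc$.

{\bf iii)} Choose a sequence along which $q_t\to\frac12G^2$ a.e. Put $p_t=(\psi-\psi\circ F_t)/t$ and $g=f+\eps\psi$ with rational $\eps$. Then
\[
(q_t+\eps p_t)(x)=\frac{g(x)-g(F_t(x))}t-\frac{\d^2(x,F_t(x))}{2t^2}\le\frac12|\nabla^-g|^2(x)+o(1).
\]
By (F1), $\limsup\eps p_t\le\eps\Gamma(\psi,f)+\frac{\eps^2}2\Gamma(\psi)$ a.e. Let $\eps\to0$ from both sides.
\end{proof}

\subsection{From Convexity to a Hessian Bound}

\begin{Prop}\label{hess}
Let $\Phi\in\Lip(X)$ be $\lambda$-convex on an open set $U$, with $\lambda\in\R$. Let $f\in\T$, $G=|\nabla f|$, and let $0\le\psi\in W^{1,2}(X)$ have compact support in $U$. Then
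\begin{equation}\label{H}
\int\psi\big[G\,\Gamma(\Phi,G)+\lambda G^2\big]d\mm\le-\int\Gamma(\Phi,f)\,\Div(\psi\nabla f)\,d\mm .
\end{equation}
If $\Phi\ge0$ is only $\lambda$-convex on $U\cap\{\Phi>0\}$, then \eqref{H} holds with $\lambda1_{\{\Phi>0\}}$ in place of $\lambda$.
\end{Prop}

\begin{proof}
{\bf i)} By density we may take $\psi\in\Lip_c(U)$. Let $t$ be small and consider $x$ with $y=F_t(x)\in\supp\psi$. A geodesic $\gamma:[0,t]\to X$ from $y$ to $x$ lies in $U$, so
\[
(\Phi\circ\gamma)'(t-)\ge(\Phi\circ\gamma)'(0+)+\lambda t|\dot\gamma|^2.
\]
Now $y$ minimizes $f+\d^2(\cdot,x)/2t$, and $x$ minimizes $-f_t+\d^2(\cdot,y)/2t$. Since $(F_t)_\sharp\mm\ll\mm$, Lemma \ref{first} applies at both ends of $\gamma$ for a.e.\ such $x$. It gives
\[
\Gamma(\Phi,f_t)(x)\ge\big(\Gamma(\Phi,f)+\lambda tG^2\big)(F_t(x)).
\]
Put $b=\Gamma(\Phi,f)-M$, with a constant $M$ so large that $b+\lambda tG^2\le0$ for all $t\le1$. Subtract $M$ from the last inequality, multiply by $\psi\circ F_t=\psi-tp_t$, and integrate. By Lemma \ref{HL} i) and the choice of $M$,
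\[
\int(\psi-tp_t)\big(b-t\,\Gamma(\Phi,q_t)\big)d\mm\ge\int\psi\,(b+\lambda tG^2)\,e^{t\Delta f+Ct^2}d\mm .
\]
The functions $p_t$ are uniformly bounded and supported in a fixed compact set. Subtract $\int\psi b\,d\mm$, divide by $t$, and apply Lemma \ref{HL} ii), iii):
\[
-\int\big[b\,\Gamma(\psi,f)+\psi G\,\Gamma(\Phi,G)\big]d\mm\ge\int\psi\big[b\,\Delta f+\lambda G^2\big]d\mm .
\]
This is \eqref{H}, because $\int\Div(\psi\nabla f)\,d\mm=0$ removes $M$.

{\bf ii)} For the last assertion, apply \eqref{H} on $U\cap\{\Phi>0\}$ to $\psi\,\omega_j(\Phi)$, where $\omega_j(r)=(jr-1)^+\wedge1$. The derivative of $\omega_j$ contributes $-\int\psi\,\omega_j'(\Phi)\Gamma(\Phi,f)^2d\mm\le0$ to the right side, and this term can be dropped. Let $j\to\infty$ and use that $\nabla\Phi=0$ a.e.\ on $\{\Phi=0\}$.
\end{proof}

\subsection{The Weighted Inequality}

For $\delta>0$ put $\eta_\delta(r)=r/(r+\delta)$. Keeping $\delta$ positive will avoid division by $|\nabla f|$ when we take limits.

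\begin{Prop}\label{weighted}
Let $0\le\Phi\in\Lip_b(X)$ be $\lambda$-convex on $U\cap\{\Phi>0\}$. Put
\[
\mu=e^{-\Phi}\mm,\qquad\Delta_\Phi=\Delta-\Gamma(\Phi,\cdot),\qquad k_\Phi=k+\lambda1_{\{\Phi>0\}}.
\]
Let $f\in\Dom(\Delta)$ with $\Delta_\Phi f\in W^{1,2}(X)$, and put $G=|\nabla f|$. Then for $\delta>0$ and $0\le\phi\in W^{1,2}(X)$ with compact support in $U$,
\begin{equation}\label{WB}
\int\eta_\delta(G)\big[\Gamma(G,\phi)+k_\Phi G\phi\big]d\mu\le-\int\frac{\Gamma(f,\Delta_\Phi f)}{G+\delta}\,\phi\,d\mu .
\end{equation}
\end{Prop}

\begin{proof}
By density we may take $\phi\in\Lip_c(U)$. Put $\psi=\phi e^{-\Phi}/(G+\delta)$, and suppose first that $f\in\T$. Fact (F4) with test function $\psi G$ reads
\[
\int\big[\Gamma(G,\psi G)+k\psi G^2\big]d\mm\le\int\Delta f\,\Div(\psi\nabla f)\,d\mm .
\]
Add the last assertion of Proposition \ref{hess}, and observe that
\[
\Gamma(G,\psi G)+\psi G\,\Gamma(\Phi,G)=e^{-\Phi}\,\Gamma\big(G,\phi\,\eta_\delta(G)\big)\ge e^{-\Phi}\eta_\delta(G)\,\Gamma(G,\phi).
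\]
The result is
\begin{equation}\label{WB2}
\int\eta_\delta(G)\big[\Gamma(G,\phi)+k_\Phi G\phi\big]d\mu\le\int\Delta_\Phi f\,\Div(\psi\nabla f)\,d\mm .
\end{equation}

This extends to all $f\in\Dom(\Delta)$. Indeed, let $f^j\in\T$ converge to $f$ in the graph norm. Then $\Delta_\Phi f^j\to\Delta_\Phi f$ and $G^j\to G$ in $L^2$, and $G^j\to G$ weakly in $W^{1,2}$ by (F4). So the left side converges. Moreover
\[
\Div(\psi\nabla f)=\psi\Delta f+\frac{\Gamma(\phi e^{-\Phi},f)}{G+\delta}-\phi e^{-\Phi}\frac{\Gamma(G,f)}{(G+\delta)^2}
\]
is the weak $L^2$-limit of the same expression for $f^j$, since the fields $\nabla f^j/(G^j+\delta)^i$, $i=1,2$, are uniformly bounded and converge locally in measure. Finally, if $\Delta_\Phi f\in W^{1,2}(X)$, integrating by parts on the right of \eqref{WB2} gives \eqref{WB}.
\end{proof}

\section{Ricci Bounds for Neumann Laplacians}

\subsection{Neumann Laplacian and Boundary Measure}

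As in \cite{St}, let $Y\subset X$ be the closure of its nonempty interior $Y^0$, with $\mm(\partial Y)=0$. Equip it with the induced length metric $\d_Y$, assumed finite, and with $\mm_Y=\mm|_Y$. Denote its Sobolev space, energy, Laplacian and heat semigroup by $W^{1,2}(Y)$, $\E^Y$, $\Delta^Y$ and $P^Y_t$.

The metrics $\d_Y$ and $\d$ have the same absolutely continuous curves in $Y$, with the same speeds. They therefore define the same Sobolev space. By locality, gradients on $Y$ and on $X$ agree a.e.\ on $Y^0$, so this is a Hilbert space. Density of Lipschitz functions \cite{AGS13}, applied to $(Y,\d,\mm_Y)$, and McShane's extension now show that
\begin{equation}\label{dense}
\Lip_c(X)|_Y\ \text{ is dense in }\ W^{1,2}(Y).
\end{equation}
In particular, $\E^Y$ is a regular Dirichlet form on $(Y,\d)$.

We make two assumptions.
\begin{itemize}
\item[\bf (A)] \emph{Regularity of the boundary.} There is $V\in\Lip(X)$ with $V=\d(\cdot,Y)$ on $D\setminus Y$ for some open $D\supset Y$, and there is a function $\Delta V\in L^\infty(X)$ such that $\int_X\Div(g\nabla V)\,d\mm=0$ for all $g\in\Lip_c(X)$.

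\item[\bf (B)] \emph{Curvature of the boundary.} The function $\ell:X\to\R$ is bounded and continuous. For each $z\in\partial Y$ and $\eps>0$ there are an open set $O\ni z$ and a continuous $(\ell-\eps)$-convex function $V'$ on $O\setminus Y$ with
\[
(1-\eps)\,\d(\cdot,Y)\le V'\le(1+\eps)\,\d(\cdot,Y),\qquad|\nabla^-V'|\le1+\eps .
\]
\end{itemize}
Both follow from the hypotheses of \cite[Theorem 6.14]{St}. There, $V$ is the signed distance function, and (B) is part of the definition of a lower bound for the curvature of $\partial Y$ in \cite[Section 5.3]{St}. The choice $V'=\d(\cdot,Y)$ is allowed but not required.

Call $\Phi$ a \emph{penalty} if $0\le\Phi\in\Lip_b(X)$ and $\{\Phi=0\}=Y$. Given a penalty, put
\[
\mu_n=e^{-n\Phi}\mm,\qquad\sigma_n=n\,\Gamma(V,\Phi)\,\mu_n,\qquad\Delta_n=\Delta-n\Gamma(\Phi,\cdot).
\]
Then $e^{-n\Phi}\downarrow1_Y$, and (A) applied to $ge^{-n\Phi}$ gives
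\begin{equation}\label{key}
\int g\,d\sigma_n=\int\Div(g\nabla V)\,d\mu_n
\end{equation}
for $g\in\Lip_c(X)$. By density, \eqref{key} also holds for products of two functions in $W^{1,2}(X)$.

\begin{lma}\label{sigma}
There is a unique nonnegative Radon measure $\sigma=\sigma_{\partial Y}$ on $\partial Y$ with
\begin{equation}\label{GG}
\int g\,d\sigma=\int_Y\Div(g\nabla V)\,d\mm\qquad(g\in\Lip_c(X)).
\end{equation}
It charges no set of zero $\E^Y$-capacity. With quasi-continuous versions on the left, \eqref{GG} holds for products of two functions in $W^{1,2}(Y)$, and for each $\eps>0$,
\begin{equation}\label{trace}
\int g^2d\sigma\le\eps\,\E^Y(g)+C_\eps\|g\|_{L^2(Y)}^2\qquad(g\in W^{1,2}(Y)).
\end{equation}
\end{lma}

\begin{proof}
Take $\Phi=\d(\cdot,Y)\wedge1$. Then $\sigma_n\ge0$ on $D$, and the density of $\sigma_n$ tends to $0$ uniformly on compact subsets of $X\setminus D$. Letting $n\to\infty$ in \eqref{key}, we see that the right side of \eqref{GG} is a positive functional. It is thus given by a Radon measure. It vanishes if $g$ is supported in $Y^0$ or in $X\setminus Y$, so this measure lives on $\partial Y$.

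For $g\in\Lip_c(X)$, \eqref{GG} gives $\int g^2d\sigma\le C\int_Y(g^2+|g||\nabla g|)\,d\mm$, hence \eqref{trace}. In particular $\sigma$ is bounded by a multiple of capacity on compact sets. The remaining assertions follow from \eqref{dense}, since a convergent sequence in $W^{1,2}(Y)$ has a subsequence converging quasi-everywhere \cite[Section 2.1]{FOT}.
\end{proof}

Put $\kappa=k\,\mm_Y+\ell\,\sigma$. By \eqref{trace}, $\E^\kappa(g,h)=\E^Y(g,h)+\int gh\,d\kappa$ is a closed form on $W^{1,2}(Y)$, and
\begin{equation}\label{coercive}
\E^\kappa(g)\ge\tfrac12\E^Y(g)-C\|g\|_{L^2(Y)}^2 .
\end{equation}
Let $P^\kappa_t$ be its semigroup. If $\ell$ is Lipschitz, as in \cite{St}, then $\kappa$ acts on such products $g$ as $\int_Y[kg+\Div(\ell g\nabla V)]\,d\mm$. This expression is bounded by $C\int_Y(|g|+|\nabla g|)\,d\mm$, and it is the $W^{-1,\infty}$-distribution considered there.

\subsection{Penalization}

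We first choose a penalty adapted to a given point.

\begin{lma}\label{barrier}
For $z\in Y$ and $\beta<\ell(z)$ there are a ball $U$ around $z$, a penalty $\Phi$ and $\lambda\in\R$ such that $\Phi$ is $\lambda$-convex on $U\setminus Y$ and $\lambda\ge\beta\,\Gamma(V,\Phi)$ a.e.\ on $U\setminus Y$.
\end{lma}

\begin{proof}
If $z\in Y^0$, take $U\subset Y$ and any penalty. Let $z\in\partial Y$, let $\eps>0$ be small, and put $\lambda=\ell(z)-2\eps$. Extend the function $V'$ from (B) by zero to $O\cap Y$. It is continuous with descending slope at most $1+\eps$ throughout $O$. Hence it is $(1+\eps)$-Lipschitz along geodesics in $O$, and so on a ball around $z$. Put
\[
\Phi=\chi V'+(1-\chi)\big(\d(\cdot,Y)\wedge1\big),
\]
where $0\le\chi\le1$ is a Lipschitz cut-off supported in that ball and equal to $1$ near $z$. This is a penalty. For small $r$ we have $\Phi=V'$ on $\B_{2r}(z)\subset D$, and $\Phi$ is $\lambda$-convex on $\B_{2r}(z)\setminus Y$. Put $U=\B_r(z)$.

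Let $x\in U\setminus Y$ and $t=\d(x,Y)<r$, and let $c:[0,t]\to X$ be a geodesic from $x$ to a nearest point $y\in Y$. Convexity gives
\[
0=\Phi(y)\ge\Phi(x)+t\,(\Phi\circ c)'(0+)+\lambda t^2/2.
\]
The point $x$ minimizes $-\d(\cdot,Y)+\d^2(\cdot,y)/2t$. By Lemma \ref{first}, $(\Phi\circ c)'(0+)=-\Gamma(V,\Phi)(x)$ for a.e.\ $x$. Since $\Phi(x)\ge(1-\eps)t$, we obtain
\[
1-\eps-|\lambda|r/2\le\Gamma(V,\Phi)\le1+\eps\qquad\text{a.e.\ on }U\setminus Y .
\]
The claim follows for small $\eps$ and $r$.
\end{proof}

Next we approximate the Neumann problem. Fix a penalty and let $(g,h)_n=\int[gh+\Gamma(g,h)]\,d\mu_n$, with norm $\|\cdot\|_n$. For each $n$ this is an equivalent norm on $W^{1,2}(X)$. For $g_n\in W^{1,2}(X)$ and $g\in W^{1,2}(Y)$ we write $g_n\rightsquigarrow g$ if
\[
g_n|_Y\to g\ \text{ in }W^{1,2}(Y)\qquad\text{and}\qquad\int_{X\setminus Y}\big[g_n^2+\Gamma(g_n)\big]d\mu_n\to0 .
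\]

\begin{lma}\label{approx}
If $f\in\Dom(\Delta^Y)$ and $\Delta^Yf\in W^{1,2}(Y)$, there are $f_n\in\Dom(\Delta)$ with $f_n\rightsquigarrow f$ and $\Delta_nf_n\rightsquigarrow\Delta^Yf$.
\end{lma}

\begin{proof}
Every element of $W^{1,2}(Y)$ is a limit in this sense. For restrictions of functions in $\Lip_c(X)$ take a constant sequence, and in general use \eqref{dense} and a diagonal argument. So choose $g_n\rightsquigarrow f$ and $h_n\rightsquigarrow h:=f-\Delta^Yf$. Define $f_n\in W^{1,2}(X)$ by
\[
(f_n,v)_n=\int h_nv\,d\mu_n\qquad(v\in W^{1,2}(X)).
\]
Replacing $v$ by $e^{n\Phi}v$ shows that $f_n\in\Dom(\Delta)$ and $\Delta_nf_n=f_n-h_n$. For $v=f_n-g_n$ we have $\int_Yhv\,d\mm=(f,v)_{W^{1,2}(Y)}$, and therefore
\[
\|v\|_n^2=\Big[\int h_nv\,d\mu_n-\int_Yhv\,d\mm\Big]-\Big[(g_n,v)_n-(f,v)_{W^{1,2}(Y)}\Big]\le o(1)\,\|v\|_n .
\]
Thus $\|f_n-g_n\|_n\to0$, which gives both assertions.
\end{proof}

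\subsection{Bochner Inequality and Gradient Estimate}

\begin{thm}\label{main}
Let $(X,\d,\mm)$ satisfy $\RCD(k,N)$ with $N<\infty$ and $k$ continuous and bounded below, and assume {\rm(A)} and {\rm(B)}. Then $(Y,\d_Y,\mm_Y)$ satisfies $\BE_1(\kappa,\infty)$ with $\kappa=k\,\mm_Y+\ell\,\sigma_{\partial Y}$. That is, $G=|\nabla f|\in W^{1,2}(Y)$ for every $f\in\Dom(\Delta^Y)$, and if also $\Delta^Yf\in W^{1,2}(Y)$, then
\begin{equation}\label{BE}
\E^Y(G,\phi)+\int G\phi\,d\kappa\le-\int_{\{G>0\}}\frac{\Gamma(f,\Delta^Yf)}G\,\phi\,d\mm_Y
\end{equation}
for all $0\le\phi\in W^{1,2}(Y)$.
\end{thm}

\begin{proof}
Replacing $k$ by $k\wedge j$ and using monotone convergence, we may assume that $k$ is bounded. Let $f\in\Dom(\Delta^Y)$ with $\Delta^Yf\in W^{1,2}(Y)$.

{\bf i)} \emph{The penalized inequality.} Fix $z\in Y$ and $\beta<\ell(z)$. Take $U,\Phi,\lambda$ from Lemma \ref{barrier} and $f_n$ from Lemma \ref{approx}, and put $G_n=|\nabla f_n|$. On $U$ we have $n\lambda1_{X\setminus Y}\,\mu_n\ge\beta\,\sigma_n$. So Proposition \ref{weighted} for $n\Phi$ gives
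\begin{equation}\label{pen}
\begin{split}
\int\Big(\eta_\delta(G_n)\big[\Gamma(G_n,\phi)+kG_n\phi\big]&+\frac{\Gamma(f_n,\Delta_nf_n)}{G_n+\delta}\,\phi\Big)d\mu_n\\
&+\beta\int\eta_\delta(G_n)G_n\phi\,d\sigma_n\le0
\end{split}
\end{equation}
for $\delta>0$ and $0\le\phi\in W^{1,2}(X)$ with compact support in $U$.

{\bf ii)} \emph{A uniform bound.} Let $\chi\in\Lip_c(U)$ equal $1$ on a ball $U'$ around $z$. Take $\phi=\chi^2G_n$ in \eqref{pen} and let $\delta\to0$. By \eqref{key} and the identity $\Gamma(G_n,\chi^2G_n)=\Gamma(\chi G_n)-G_n^2\Gamma(\chi)$,
\begin{align*}
\int\Gamma(\chi G_n)\,d\mu_n\le{}&\int\Big(\big[\Gamma(\chi)-k\chi^2\big]G_n^2-\chi^2\Gamma(f_n,\Delta_nf_n)\Big)d\mu_n\\
&-\beta\int\Div(\chi^2G_n^2\nabla V)\,d\mu_n .
\end{align*}
Since $\|f_n\|_n$ and $\|\Delta_nf_n\|_n$ are bounded, the right side is at most $C+C\big(\int\Gamma(\chi G_n)\,d\mu_n\big)^{1/2}$. Hence
\[
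\sup_n\|\chi G_n\|_n<\infty .
\]
As $G_n\to G$ in $L^2(Y)$, it follows that $\chi G\in W^{1,2}(Y)$ and that $\chi G_n\to\chi G$ weakly in $W^{1,2}(Y)$.

{\bf iii)} \emph{Passage to the limit.} Fix $\delta>0$ and $0\le\phi\in\Lip_c(U')$. By \eqref{key}, the left side of \eqref{pen} equals $\int I_n\,d\mu_n$, where
\begin{align*}
I_n={}&\eta_\delta(G_n)\big[\Gamma(G_n,\phi)+kG_n\phi\big]+\frac{\Gamma(f_n,\Delta_nf_n)}{G_n+\delta}\,\phi\\
&+\beta\,\Div\big(\eta_\delta(G_n)G_n\phi\,\nabla V\big).
\end{align*}
The map $r\mapsto r\eta_\delta(r)$ is $1$-Lipschitz, so
\[
|I_n|\le C\,1_{\supp\phi}\big(G_n+|\nabla G_n|+|\nabla\Delta_nf_n|\big).
\]
By ii), $I_n$ is bounded in $L^2(\mu_n)$. Since $\mu_n(\supp\phi\setminus Y)\to0$, the integral over $X\setminus Y$ tends to zero.

On $Y$ we have $\mu_n=\mm$. There $I_n$ is linear in $G_n$, $\nabla G_n$ and $\nabla\Delta_nf_n$, which converge weakly in $L^2(Y\cap U')$. Its coefficients are uniformly bounded and converge in measure, because $f_n\to f$ in $W^{1,2}(Y)$. So the integral over $Y$ converges to the same expression for $f$ and $\Delta^Yf$. Using \eqref{GG} and then letting $\delta\to0$, we get
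\begin{equation}\label{local}
\int_Y\big[\Gamma(G,\phi)+kG\phi\big]d\mm+\beta\int G\phi\,d\sigma\le-\int_{\{G>0\}}\frac{\Gamma(f,\Delta^Yf)}G\,\phi\,d\mm_Y .
\end{equation}
Here we used that $\nabla G=0$ a.e.\ on $\{G=0\}$.

{\bf iv)} \emph{From local to global.} Given $\eps>0$, choose $\beta=\ell(z)-\eps/2$ and shrink $U'$ so that $\beta\ge\ell-\eps$ on it. Sum \eqref{local} over a Lipschitz partition of unity and let $\eps\to0$. This shows that $G\in W^{1,2}_\loc(Y)$ and that \eqref{BE} holds for $0\le\phi\in\Lip_c(X)$. By \eqref{dense}, it holds for all compactly supported $0\le\phi\in W^{1,2}(Y)$.

Take $\phi=\chi_R^2G$, with cut-offs $\chi_R\in\Lip_c(X)$ such that $0\le\chi_R\uparrow1$ and $\Lip\,\chi_R\to0$. Then
\[
\E^\kappa(\chi_RG)\le\int_Y\big[G^2\Gamma(\chi_R)-\chi_R^2\Gamma(f,\Delta^Yf)\big]d\mm\ \longrightarrow\ \|\Delta^Yf\|_{L^2(Y)}^2 .
\]
By \eqref{coercive} and lower semicontinuity, $G\in W^{1,2}(Y)$ and
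\begin{equation}\label{H2}
\E^Y(G)\le2\|\Delta^Yf\|_{L^2(Y)}^2+C\,\E^Y(f).
\end{equation}
Now \eqref{BE} extends by density to all $0\le\phi\in W^{1,2}(Y)$. Finally, for arbitrary $f\in\Dom(\Delta^Y)$, apply \eqref{H2} to $P^Y_tf$ and let $t\to0$ to obtain $|\nabla f|\in W^{1,2}(Y)$.
\end{proof}

Let $(\mathbb P_x^Y,B^Y_t)$ be reflected Brownian motion, that is, the diffusion associated with $\frac12\E^Y$. Let $L^{\partial Y}$ be its positive continuous additive functional with Revuz measure $\sigma$, which exists by Lemma \ref{sigma} and \cite[Section 5.1]{FOT}.

\begin{cor}\label{maincor}
Under the assumptions of Theorem \ref{main}, the gradient estimate \eqref{grad} holds for all $f\in W^{1,2}(Y)$, all $t>0$ and a.e.\ $x\in Y$. For bounded $k$ it reads $|\nabla P^Y_{t/2}f|\le P^\kappa_{t/2}|\nabla f|$.
\end{cor}

\begin{proof}
Let $k$ be bounded. For small $\tau>0$ put $J_\tau=(1-\tau\Delta^Y)^{-1}$, and let $J^\kappa_\tau$ be the corresponding resolvent of $\E^\kappa$. It preserves positivity, because $\E^\kappa(|g|)=\E^\kappa(g)$. Put $u=J_\tau f$ and $G=|\nabla u|$. Since $\tau\Delta^Yu=u-f$, inequality \eqref{BE} for $u$ gives
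\[
\int_YG\phi\,d\mm+\tau\,\E^\kappa(G,\phi)\le\int_Y|\nabla f|\,\phi\,d\mm .
\]
Taking $\phi=J^\kappa_\tau g$ with arbitrary $0\le g\in L^2(Y)$ yields $|\nabla J_\tau f|\le J^\kappa_\tau|\nabla f|$. Iterate this $j$ times with $\tau=t/j$. By the spectral theorem, $J_{t/j}^{\,j}f\to P^Y_tf$ in $W^{1,2}(Y)$ and $(J^\kappa_{t/j})^j|\nabla f|\to P^\kappa_t|\nabla f|$ in $L^2(Y)$. Hence $|\nabla P^Y_tf|\le P^\kappa_t|\nabla f|$.

It remains to quote the Feynman--Kac formula \cite{AM}. Suppose a regular Dirichlet form is perturbed by a signed smooth measure whose negative part is form bounded with relative bound less than $1$. Then the perturbed semigroup is $g\mapsto\mathbb E_x[e^{-A_t}g(B_t)]$, where $A$ is the additive functional of that measure. By \eqref{trace} this applies to $\frac12\E^Y$ and $\frac12\kappa$, and it gives \eqref{grad}. For unbounded $k$, apply \eqref{grad} to $k\wedge j$ and use dominated convergence.
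\end{proof}

\begin{remark}
{\bf i)} Three hypotheses of \cite[Theorem 6.14]{St} were not needed: the $W^{1,1+}$-extension property of $Y$, the continuity of $\Gamma(V)$ and $\Delta V$, and any regularity of $\ell$ beyond boundedness and continuity.

{\bf ii)} The equality $V=\d(\cdot,Y)$ and assumption (B) enter only through the positivity of $\sigma$ and Lemma \ref{barrier}. So the proof also covers other defining functions, as suggested in \cite[Remark 6.16]{St}. Let $Y=\{V\le0\}$ with $V$ Lipschitz and $\Delta V$ bounded, and suppose that $|\nabla V|\to1$ at $\partial Y$. Suppose also that, for each $\eps>0$, $V$ is $(\ell-\eps)$-convex outside $Y$ near each boundary point. Then both facts follow with $\Phi=V^+\wedge1$, for which $\Gamma(V,\Phi)=\Gamma(\Phi)$.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{AM} S.~Albeverio, Z.-M.~Ma. Perturbation of Dirichlet forms: lower semiboundedness, closability, and form cores. \emph{J. Funct. Anal.} 99 (1991).

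\bibitem{AGMR} L.~Ambrosio, N.~Gigli, A.~Mondino, T.~Rajala. Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure. \emph{Trans. Amer. Math. Soc.} 367 (2015).

\bibitem{AGS13} L.~Ambrosio, N.~Gigli, G.~Savar\'e. Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces. \emph{Rev. Mat. Iberoam.} 29 (2013).

\bibitem{AGSa} L.~Ambrosio, N.~Gigli, G.~Savar\'e. Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below. \emph{Invent. Math.} 195 (2014).

\bibitem{AGSb} L.~Ambrosio, N.~Gigli, G.~Savar\'e. Metric measure spaces with Riemannian Ricci curvature bounded from below. \emph{Duke Math. J.} 163 (2014).

\bibitem{AL} M.~Arnaudon, X.-M.~Li. Reflected Brownian motion: selection, approximation and linearization. \emph{Electron. J. Probab.} 22 (2017).

\bibitem{BHS} M.~Braun, K.~Habermann, K.-T.~Sturm. Optimal transport, gradient estimates, and pathwise Brownian coupling on spaces with variable Ricci bounds. \emph{J. Math. Pures Appl.} 147 (2021).

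\bibitem{BG} C.~Brena, N.~Gigli. Fine representation of Hessian of convex functions and Ricci tensor on RCD spaces. arXiv:2310.07536.

\bibitem{Ch} J.~Cheeger. Differentiability of Lipschitz functions on metric measure spaces. \emph{Geom. Funct. Anal.} 9 (1999).

\bibitem{DL} G.~Da Prato, A.~Lunardi. Elliptic operators with unbounded drift coefficients and Neumann boundary condition. \emph{J. Differential Equations} 198 (2004).

\bibitem{EKS} M.~Erbar, K.~Kuwada, K.-T.~Sturm. On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces. \emph{Invent. Math.} 201 (2015).

\bibitem{ERST} M.~Erbar, C.~Rigoni, K.-T.~Sturm, L.~Tamanini. Tamed spaces -- Dirichlet spaces with distribution-valued Ricci bounds. \emph{J. Math. Pures Appl.} 161 (2022).

\bibitem{FOT} M.~Fukushima, Y.~Oshima, M.~Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}. 2nd ed., de Gruyter, 2011.

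\bibitem{Gi} N.~Gigli. On the regularity of harmonic maps from ${\sf RCD}(K,N)$ to ${\sf CAT}(0)$ spaces and related results. \emph{Ars Inven. Anal.} (2023), Paper No.~5.

\bibitem{Hs} E.~P.~Hsu. Multiplicative functional for the heat equation on manifolds with boundary. \emph{Michigan Math. J.} 50 (2002).

\bibitem{Ke} C.~Ketterer. Obata's rigidity theorem for metric measure spaces. \emph{Anal. Geom. Metr. Spaces} 3 (2015).

\bibitem{LS} P.-L.~Lions, A.-S.~Sznitman. Stochastic differential equations with reflecting boundary conditions. \emph{Comm. Pure Appl. Math.} 37 (1984).

\bibitem{MMS} D.~Matthes, R.~J.~McCann, G.~Savar\'e. A family of nonlinear fourth order equations of gradient flow type. \emph{Comm. Partial Differential Equations} 34 (2009).

\bibitem{MS} A.~Mondino, D.~Semola. Weak Laplacian bounds and minimal boundaries in non-smooth spaces with Ricci curvature lower bounds. arXiv:2107.12344.

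\bibitem{Ra} T.~Rajala. Local Poincar\'e inequalities from stable curvature conditions on metric spaces. \emph{Calc. Var. Partial Differential Equations} 44 (2012).

\bibitem{Sa} G.~Savar\'e. Self-improvement of the Bakry-\'Emery condition and Wasserstein contraction of the heat flow in ${\rm RCD}(K,\infty)$ metric measure spaces. \emph{Discrete Contin. Dyn. Syst.} 34 (2014).

\bibitem{St} K.-T.~Sturm. Distribution-valued Ricci bounds for metric measure spaces, singular time changes, and gradient estimates for Neumann heat flows. \emph{Geom. Funct. Anal.} 30 (2020), 1648--1711; arXiv:1910.13712.

\bibitem{St25} K.-T.~Sturm. Gradient and transport estimates for heat flow on nonconvex domains. arXiv:2502.01915.

\bibitem{Wa} F.-Y.~Wang. \emph{Analysis for Diffusion Processes on Riemannian Manifolds}. World Scientific, 2014.

\bibitem{ZZ} H.-C.~Zhang, X.-P.~Zhu. Yau's gradient estimates on Alexandrov spaces. \emph{J. Differential Geom.} 91 (2012).
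\end{thebibliography}

\end{document}
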